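# Width and pinning barrier of kinks in chains with power-law interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static kinks in a Frenkel–Kontorova chain whose springs derive from a repulsive potential $1/x^n$, with integer $n\ge1$. For a large dimensionless stiffness $d^2$ we prove that the discrete chain has exactly two kinks, both uniformly close to a sine-Gordon kink of an explicit width $w$. For Coulomb repulsion $w^2=d^2[\log(w/2)+3/2]$, so the width does not grow with the number of ions. We then determine the Peierls–Nabarro barrier, which lies beyond all orders of a gradient expansion. It is asymptotic to $C_nd^2e^{-\pi^2\sqrt{\zeta(n)}\,d}$ for $n\ge3$ and to $C_2d^{10/3}e^{-\pi^3d/\sqrt6}$ for $n=2$, with $C_n>0$. For Coulomb repulsion its logarithm is $-\pi^2w$, with an error small enough to fix the constant in the width. The proofs rest on an exact cubic equation for the Fourier transform of the kink's slope.

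## I. Introduction

An elastic chain on a periodic substrate accommodates an extra particle or a vacancy by forming a kink [1]. A wide kink in a chain with nearest-neighbour springs is approximately a sine-Gordon soliton. Its energy nevertheless depends on its position relative to the particles. The height of this modulation is the Peierls–Nabarro barrier, which controls the pinning of the kink.

Trapped ions in optical lattices realise this model [2], with an interaction that decays as a power of the distance. Such interactions give the kink algebraic tails [3,4]. Landa, Cormick and Morigi [5] studied the core by a gradient expansion. They argued that it is a sine-Gordon kink of width $d/\sqrt{n-1}$ for $n>1$, and of width proportional to $d\sqrt{3/2+\log N}$ for a chain of $N$ ions. An earlier variational treatment of a continuum Coulomb model gave a width of order $d\sqrt{\log d}$ [6]. Long-wave limits of power-law lattices, including their zeta-function coefficients and the marginal logarithm, are treated in Refs. [7,8], and a quantum field theory of the Coulomb kinks in Ref. [9].

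Less is known about the barrier. Even for nearest neighbours, all orders of perturbation theory contribute to its prefactor [10]. In that case the asymptotics follows from Lazutkin's formula for the standard map, proved by Gelfreich [11]. Power-law couplings do not reduce to a map of the plane. The closest rigorous result that we know is due to Jenkinson and Weinstein [12]. For nonlinear Schrödinger lattices with power-law couplings they construct on-site and off-site solitary waves. They bound the barrier from above by an exponential with an unspecified rate.

In this work we determine the kinks of the discrete chain with controlled errors, which corrects both width formulas of Ref. [5], and we obtain matching upper and lower estimates of the barrier. The idea of extracting exponentially small terms from a Volterra equation in wave-number space goes back to the formal method of Akylas and Yang [13]. Positivity has been used before to show that splitting constants of maps do not vanish [14].

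Section II defines the model and states the result. Section III solves an auxiliary continuum problem up to wave numbers of the order of the reciprocal lattice vector. Section IV returns to the discrete chain and completes the proof. Section V concludes.

## II. The chain and its kinks

### A. Equilibrium configurations

We use the commensurate harmonic model of Ref. [5]. Let $\theta_j$ be the phase of particle $j$ relative to the substrate, and put $u_j=\theta_j-\pi$. In units of the substrate amplitude $V_0$, the energy is

$$H[u]=\frac{d^2}{2}\sum_j\sum_{r\ge1}\frac{(u_{j+r}-u_j)^2}{r^{n+2}}+\sum_j(1+\cos u_j).\tag{1}$$

Here $d^2=K_nb^2/(4\pi^2V_0)$, where $K_n$ is the nearest-neighbour spring constant and $b$ is the substrate period. Lengths are measured in interparticle distances. Equilibria satisfy

$$G[u]:=d^2\Lambda u-\sin u=0,\qquad(\Lambda u)_j=\sum_{r\ge1}\frac{2u_j-u_{j+r}-u_{j-r}}{r^{n+2}}.\tag{2}$$

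A *kink* is a nondecreasing equilibrium of finite energy with $u_j\to\pm\pi$ as $j\to\pm\infty$.

The symbol of $\Lambda$ is

$$\Lambda(k)=2\sum_{r\ge1}\frac{1-\cos kr}{r^{n+2}}=:k^2s(k).\tag{3}$$

It is even and $2\pi$-periodic. It increases on $[0,\pi]$, because
$$\Lambda'(k)=\frac1{n!}\int_0^\infty\frac{t^n\sin k}{\cosh t-\cos k}\,dt.$$

Fix any $\gamma\in(1,2)$. Integrating $\Lambda''=2\sum_r r^{-n}\cos kr$ twice gives, for $|k|\le3\pi/2$,

$$s(k)=\begin{cases}\log(1/|k|)+3/2+O(k^2),&n=1,\\ \zeta(2)\,(1-|k|/2\pi)^2,&n=2,\\ \zeta(n)+O(|k|^\gamma),&n\ge3.\end{cases}\tag{4}$$

The remainders keep their order when $k\partial_k$ is applied.

### B. Statement of the result

Define the width $w$ by

$$\begin{aligned}w^2&=d^2\left[\log(w/2)+3/2\right]&&(n=1,\text{ larger root}),\\ w&=d\sqrt{\zeta(2)}-\frac{4}{3\pi^2}\log d&&(n=2),\\ w&=d\sqrt{\zeta(n)}&&(n\ge3).\end{aligned}\tag{5}$$

**Theorem.** *Fix an integer $n\ge1$ and $\gamma\in(1,2)$, and let $d$ be sufficiently large.*

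*(a) Up to lattice translations there are exactly two kinks. They are odd about $X=0$ and $X=1/2$ respectively, and*

$$\sup_j\left|\theta_j-4\arctan e^{(j-X)/w}\right|\le C\varepsilon,\tag{6}$$

*where $\varepsilon=1/\log d$ for $n=1$, $\varepsilon=d^{-1}\log d$ for $n=2$, and $\varepsilon=d^{-\gamma}$ for $n\ge3$.*

*(b) Let $E_{\rm PN}$ be the energy of the first kink minus that of the second. Then $E_{\rm PN}>0$, and as $d\to\infty$*

$$E_{\rm PN}=(C_n+o(1))\,d^2e^{-\pi^2w}\qquad(n\ge2),\tag{7}$$

$$\log E_{\rm PN}=-\pi^2w\left[1+O\big((\log d)^{-2/\gamma}\big)\right]\qquad(n=1).\tag{8}$$

*The constant $C_n$ is strictly positive and is given by Eq. (33).*

*(c) The lowest eigenvalue of the Hessian of $H$ is $\pm(\pi^2/4+o(1))\,wE_{\rm PN}$, with the upper sign for $X=1/2$ and the lower sign for $X=0$.*

*(d) An open chain of $N$ particles has a nondecreasing equilibrium that is odd about the midpoint $X$, and for which the left side of (6) tends to zero whenever $d\to\infty$ and $N/w\to\infty$.*

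Below, $C$ and $c$ denote positive constants independent of $d$. We write $\langle q\rangle=1+|q|$, and $f_\pm$ for the positive and negative parts of $f$. Integrals without limits extend over the real line.

## III. The kink in wave-number space

### A. A cubic equation for the slope

We keep the exact dispersion up to $k_c=3\pi/2$ and freeze the stiffness beyond it:
$$\tilde s(k)=s(\min(|k|,k_c)),\qquad A(q)=\frac{d^2}{w^2}\,\tilde s(q/w).$$
The cutoff lies outside the first Brillouin zone. This will make the square of the resulting error much smaller than the barrier.

We seek a real, even, exponentially decaying function $p$ such that

$$\Phi(y)=\int p(q)\frac{\sin qy}{q}\,dq,\qquad S(y)=\int qA(q)p(q)\sin qy\,dq\tag{9}$$

satisfy the nonlocal sine-Gordon equation $S=\sin\Phi$. For an even function $\beta$, let

$$B_\beta(q_1,q_2)=\frac{q_1\beta(q_1)+q_2\beta(q_2)}{q_1+q_2}.\tag{10}$$

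This is the mean of $(t\beta(t))'$ between $-q_2$ and $q_1$. With $q_3=q-q_1-q_2$, consider the equation

$$[1+q^2A(q)]\,p(q)=\frac12\iint B_A(q_1,q_2)\,p(q_1)p(q_2)p(q_3)\,dq_1dq_2.\tag{11}$$

To relate it to $\Phi$, put
$$Q(y)=\frac12\iint B_A\,p(q_1)p(q_2)e^{i(q_1+q_2)y}\,dq_1dq_2.$$
Definition (10) gives $Q'=-S\Phi'$, and Eq. (11) says that $S'=(Q-1)\Phi'$. Hence

$$Z:=Q-1+iS\quad\text{satisfies}\quad Z'=i\Phi'Z.\tag{12}$$

Thus $Z=Z(0)e^{i\Phi}$. The number $Z(0)$ is real, and $Z(\pm\infty)=-1$ by the Riemann–Lebesgue lemma, so $Z(0)=\pm1$. Whenever $Z(0)=1$, we have $S=\sin\Phi$.

### B. The sine-Gordon limit

For $A=1$ the solution is $p_0=\operatorname{sech}(\pi q/2)$, with $\Phi_0=4\arctan e^y-\pi$. Let $\mathbb E_q$ denote the average over $(q_1,q_2)$ with probability density
$$\frac{p_0(q_1)p_0(q_2)p_0(q_3)}{2(1+q^2)p_0(q)}.$$
Writing $p=p_0P$ turns Eq. (11) into

$$P(q)=\mathbb E_q[m\,P(q_1)P(q_2)P(q_3)],\qquad m=\frac{(1+q^2)B_A(q_1,q_2)}{1+q^2A(q)}.\tag{13}$$

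Set $\Sigma=|q_1|+|q_2|+|q_3|-|q|\ge0$. The density lies between two constant multiples of $\langle q\rangle^{-2}e^{-\pi\Sigma/2}$, and $|q_i|\le|q|+\Sigma$. Therefore, for $g\ge0$ and $i\ne j$,

$$\mathbb E_q[e^\Sigma g(q_i,q_j)]\le C\iint g(t,t')\chi_q(t)\chi_q(t')\,dt\,dt',\qquad\chi_q(t)=\frac{e^{-(|t|-|q|)_+/4}}{\langle q\rangle}.\tag{14}$$

On the triangle $q_1,q_2,q_3\ge0$ the density is $2(1+q^2)^{-1}[1+O(\sum_ie^{-\pi q_i})]$. So, as $q\to+\infty$, the measure differs from the uniform distribution on this triangle by $O(1/q)$ in total variation, even with the weight $e^\Sigma$. We call this the *triangle limit*.

The linearisation of (13) involves $T\eta(q)=3\mathbb E_q\eta(q_1)$. Since $p_0*p_0=2q/\sinh(\pi q/2)$, the variable $q_1$ has density
$$\frac{q-t}{1+q^2}\left[\coth\frac{\pi(q-t)}2+\tanh\frac{\pi t}2\right].$$
For even $\eta$ and $q\ge0$ this gives

$$\frac{1+q^2}{6}\,T\eta(q)=\int_0^q(q-t)\eta(t)\,dt+\int\left[\frac{|t|\,\eta(q-t)}{e^{\pi|t|}-1}+\frac{|t|\,\eta(t)}{e^{\pi|t|}+1}\right]dt.\tag{15}$$

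Call an even weight $W>0$ *admissible* if $W/\langle q\rangle^\gamma$ is nondecreasing in $|q|$ and $W(q+t)\le\langle t\rangle^2e^{|t|}W(q)$. Let $\|\eta\|_W=\sup|\eta|/W$.

**Lemma 1.** *On even functions, $1-T$ has a right inverse that is bounded in $\|\cdot\|_W$, uniformly over admissible $W$. For $W=\langle q\rangle^\gamma$ it is invertible.*

*Proof.* By (15),
$$TW\le\left(\tau+\frac C{\langle q\rangle}\right)W,\qquad\tau=\frac6{(\gamma+1)(\gamma+2)}<1.$$
Split $T=T_<+T_>$ according to whether the output variable satisfies $|q|\le q_*$ or $|q|>q_*$. For a large fixed $q_*$ we have $\|T_>\|\le(1+\tau)/2$.

For $W=\langle q\rangle^\gamma$, the operator $T_<$ is compact by the Arzelà–Ascoli theorem, so $1-T$ is Fredholm of index zero. If $\eta=T\eta$, the Fourier transform of $p_0\eta$ is an even $L^2$ zero mode of $-\partial_y^2+1-6\operatorname{sech}^2y$. The only $L^2$ zero mode is $\operatorname{sech}y\tanh y$, which is odd. Hence $1-T$ is invertible.

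For general $W$, put $\tilde\eta=(1-T_>)^{-1}f$. Then $\tilde\eta+(1-T)^{-1}T_<\tilde\eta$ solves $(1-T)\eta=f$. The second term is at most $CW(0)\langle q\rangle^\gamma\|f\|_W\le CW(q)\|f\|_W$. ∎

We next compute the first-order response to a change $A=1+\alpha$. It is
$$\eta_\alpha=(1-T)^{-1}\mathbb E_qm_\alpha,\qquad m_\alpha=B_\alpha-\frac{q^2\alpha(q)}{1+q^2}.$$
A term of $\eta_\alpha$ that is linear in $|q|$ changes the exponential decay rate of $p$. The widths (5) are chosen to compensate for such terms.

**Lemma 2.** *With a real constant $c_2$, and up to errors $O(\langle q\rangle^{1/2})$,*

$$\eta_\alpha(q)=\begin{cases}-\frac\pi4|q|,&\alpha=1,\\ -\frac\pi4(\log2)\,|q|,&\alpha=\log|q|,\\ -\frac23|q|\log|q|+c_2|q|,&\alpha=|q|.\end{cases}\tag{16}$$

*Proof.* In each case $\mathbb E_qm_\alpha=f_1|q|+O(\langle q\rangle^{1/2})$. In the first two, $f_1=0$. In the third, the mean of $(q_1^2+q_2^2)/(q_1+q_2)$ over the triangle is $4q/9$, so $f_1=-5/9$.

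By Lemma 1 and (15), the function $Y(q)=\int_0^q(q-t)\eta_\alpha(t)\,dt$ satisfies
$$Y''-6Y/q^2=f_1q+O(q^{1/2})\qquad(q\ge1).$$
The homogeneous solutions are $q^3$ and $q^{-2}$. Variation of constants gives
$$\eta_\alpha=Y''=\tfrac65f_1q\log q+c_\alpha q+O(q^{1/2}).$$
It remains to find $c_\alpha$ in the first two cases.

Let $\Phi_1$ and $Z_1$ be the first variations of $\Phi$ and $Z$. Linearising (12) gives $Z_1=(i\Phi_1+\text{const})e^{i\Phi_0}$. The constant vanishes, because $\Phi_1$ is odd and $Z_1(\pm\infty)=0$. The imaginary part of this identity reads

$$(-\partial_y^2+1-2\operatorname{sech}^2y)\Phi_1=-F,\qquad F(y)=2\int_0^\infty q\,\alpha\,p_0\sin qy\,dq.\tag{17}$$

Multiplying by $\operatorname{sech}y$ and integrating gives $\Phi_1'(0)=-\int_0^\infty F\operatorname{sech}y\,dy$.

Both sides of (17) are analytic for $|\operatorname{Im}y|<\pi/2$. Write $\Phi_1(it)=iv(t)$ and $F(it)=if(t)$, so that
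$$v''+(1-2\sec^2t)v=-f.$$
One homogeneous solution is $\varphi(t)=(\pi/2-t)\sec t-\sin t$. As $z=\pi/2-t\to0$ we have $\varphi\sim2z^2/3$. The asymptotics of $\eta_\alpha$ gives $v=2c_\alpha/z+O(z^{-1/2})$ and $v'=2c_\alpha/z^2+O(z^{-3/2})$. Integrating $(\varphi v'-\varphi'v)'=-\varphi f$ over $(0,\pi/2)$ therefore yields

$$c_\alpha=-\frac12\int_0^\infty q\,\alpha\,p_0J\,dq,\qquad J(q)=\frac\pi2\int_0^\infty\frac{\sin qy}{\cosh y}\,dy+\int_0^{\pi/2}\varphi\sinh qt\,dt.\tag{18}$$

Now integrate $(y-i\pi/2)\operatorname{sech}y\,\sin qy$ around the half-strip $\operatorname{Re}y\ge0$, $0\le\operatorname{Im}y\le\pi/2$, and take the imaginary part. Together with $\int_0^{\pi/2}\sin t\sinh qt\,dt=q\cosh(\pi q/2)/(1+q^2)$, this gives
$$p_0J=\int_0^\infty g(x)\sin qx\,dx,\qquad g(x)=\frac x{\sinh x}-e^{-x}.$$
Consequently

$$c_\alpha=-\frac\pi4\int_0^\infty\alpha\,\nu\,dq,\qquad\nu(q)=\frac2\pi\int_0^\infty g'(x)\cos qx\,dx=O(\langle q\rangle^{-2}).\tag{19}$$

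Fourier inversion gives $\int_0^\infty\nu\cos qx\,dq=g'(x)$, and in particular $\int_0^\infty\nu\,dq=1$. Using $\log q=\int_0^\infty(e^{-x}-\cos qx)\,dx/x$, we find
$$\int_0^\infty\nu\log q\,dq=\int_0^\infty\frac{1-x/\sinh x}{x^2}\,dx=\sum_{l\ge1}\int_0^\infty\frac{2(-1)^{l+1}\,dx}{x^2+\pi^2l^2}=\log2.\qquad∎$$

### C. Power-law interactions

For $n=1$ put $L=\log(w/2)+3/2$. We choose the leading part $\alpha$ of $\beta:=A-1$, and a scale $R$, as follows:

$$\begin{aligned}n=1:&\quad\alpha=-L^{-1}\log(|q|/2),&&R=L^{2/\gamma};\\ n=2:&\quad\alpha=\frac{8\log d}{3\pi^2w}-\frac{|q|}{\pi w},&&R=w;\\ n\ge3:&\quad\alpha=0,&&R=w.\end{aligned}\tag{20}$$

Let $\mu(q)=(\langle q\rangle/R)^{\gamma/2}$. Equations (4) and (5) give

$$|\beta|+|q\beta'|\le C\mu\,[1+\log_+(1/|q|)],\qquad|\beta-\alpha|+|q(\beta-\alpha)'|\le C\mu^2.\tag{21}$$

For $n=1$ the linear terms in Lemma 2 cancel, so $\eta_\alpha=O(\langle q\rangle^{1/2}/L)$. For $n=2$,

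$$\eta_\alpha=\frac{2|q|}{3\pi w}\log\frac{|q|}d-\frac{c_2|q|}{\pi w}+O\!\left(\frac{\langle q\rangle^{1/2}\log d}{w}\right).\tag{22}$$

In every case, therefore, $|\eta_\alpha|\le C(\mu+\mu^2)$.

With $\|F\|_q=(\mathbb E_qF^2)^{1/2}$, we also have

$$\|m\|_q\le C,\qquad\|m-1\|_q\le C\min(1,\mu),\qquad\|m-1-m_\alpha\|_q\le C\mu^2.\tag{23}$$

The first bound is immediate for $n\ge2$, where $A\asymp1$ and $|(qA)'|\le C$. For $n=1$ we have $A\asymp L^{-1}\log(e+w/|q|)$ and $|(qA)'|\le CA$. Hence
$$A(t)\le CA(\langle q\rangle)[1+\log_+(\langle q\rangle/|t|)],\qquad1+q^2A(q)\ge c(1+q^2)A(\langle q\rangle).$$
The mean of $\log_+(|q_1|/|t|)$ over any interval with endpoint $q_1$ is at most 4. It follows that $|m|\le C[1+\log_+(\langle q\rangle/|q_1|)]$, and (14) gives $\|m\|_q\le C$.

The same averaging, with (21) and $\mu(q_i)\le(1+\Sigma)\mu(q)$, gives $\|B_\beta\|_q\le C\mu$ and $\|m_{\beta-\alpha}\|_q\le C\mu^2$. Put $h=q^2\beta(q)/(1+q^2)=O(\mu)$. The remaining bounds in (23) follow from the identities
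$$m-1=B_\beta-hm,\qquad m-1-m_\alpha=m_{\beta-\alpha}-h(m-1).$$

**Lemma 3.** *There is a constant $M$ with the following property. Put $\delta=M/R$ and $\xi=\delta\langle q\rangle$. For large $d$, Eq. (13) has an even solution with*

$$|P-1-\eta_\alpha|\le C\mu^2e^\xi,\qquad|P|\le2e^\xi,\qquad P\ge\tfrac12\ \text{ for }\xi\le1.\tag{24}$$

*Proof.* Use the admissible weight $W=[\xi/(2+\xi)]^\gamma e^\xi$, and set $\kappa=M^{-\gamma/2}$. The constants in the following estimates do not depend on $M\ge1$, provided $\delta\le1/16$.

We have $\mu+\mu^2\le C\kappa W^{1/2}$. Moreover, $\sum_i\xi(q_i)=\xi(q)+2\delta+\delta\Sigma$ and $\xi(q_i)\le(1+\Sigma)\xi(q)$. Together with (14), this gives

$$\prod_iW(q_i)^{e_i}\le Ce^{\Sigma/2}W(q),\qquad\|W(q_i)\|_q\le\frac{CW(q)}{\sqrt{1+\xi}},\tag{25}$$

where $0\le e_i\le1$ and $\sum_ie_i\ge1$. The second bound uses $\int_0^{|q|}W^2\le W(q)^2\min(|q|,1/\delta)$.

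Write $P=1+\eta_\alpha+\eta$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in the three numbers $P(q_i)-1$. Equation (13) becomes

$$(1-T)\eta=\mathbb E_q[m-1-m_\alpha]+\mathbb E_q[(m-1)\sigma_1]+\mathbb E_q[m(\sigma_2+\sigma_3)].\tag{26}$$

Suppose $\|\eta\|_W\le\kappa$, and apply the Cauchy–Schwarz inequality with (23) and (25).

- The first term has norm at most $C\kappa^2$, and so does the contribution of $\eta_\alpha$ to the second.
- The contribution of $\eta$ to the second term has norm at most $CM^{-1/2}\|\eta\|_W$, because $\min(1,\mu)\le(\xi/M)^{1/2}$.
- The third term has norm at most $C\kappa^2$ and Lipschitz constant at most $C\kappa$.

After applying the right inverse of Lemma 1, the right side of (26) is a contraction of the ball $\|\eta\|_W\le\kappa$, once $M$ is fixed large enough. The fixed point satisfies $|\eta|\le\kappa W$ and $|P-1|\le C\kappa e^\xi$. These bounds imply (24). ∎

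Equations (20)–(24) bound $P-1$ by $C\varepsilon e^{|q|}$. They bound $|\beta|+|q\beta'|$ by $C\varepsilon\langle q\rangle^2[1+\log_+(1/|q|)]$. Hence $Z=e^{i\Phi_0}+O(\varepsilon)$ uniformly in $y$, which forces $Z(0)=1$. By continuity of $\Phi$ we conclude that

$$S=\sin\Phi,\qquad\Phi(\pm\infty)=\pm\pi,\qquad\|\Phi-\Phi_0\|_\infty+\|\Phi'-\Phi_0'\|_{H^1}\le C\varepsilon.\tag{27}$$

The barrier depends on $P(q)$ at $q$ of order $w$, where $P$ is no longer close to 1. Two cases arise.

#### 1. Exponents $n\ge2$

We show that $P(kw)$ converges, for every $k>0$, to a positive function $\Pi(k)$.

By (24), the functions $P(kw)$ are bounded locally uniformly in $k$. By the triangle limit, they satisfy the following equation up to an error $o(1)$:

$$\Pi(k)=\frac{2}{k^2\tilde s(k)}\iint_{k_1,k_2,k_3\ge0}B_{\tilde s}(k_1,k_2)\,\Pi(k_1)\Pi(k_2)\Pi(k_3)\,dk_1dk_2,\tag{28}$$

where $k_3=k-k_1-k_2$.

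Along any sequence $d\to\infty$, let $D(k)=\limsup P(kw)-\liminf P(kw)$. The function $\eta_\alpha(kw)$ is zero for $n\ge3$ and converges for $n=2$, by (22). So (24) gives $D(k)\le Ck^\gamma$ on bounded intervals. Subtracting two approximate copies of (28) and using Fatou's lemma, we obtain
$$D(k)\le\Gamma(k)\,\frac6{k^2}\int_0^k(k-t)D(t)\,dt,$$
where $\Gamma$ is locally bounded and $\Gamma(k)\to1$ as $k\to0$. The integral operator multiplies $k^\gamma$ by $\tau<1$, so $D=0$ near the origin. Gronwall's inequality then gives $D=0$ everywhere.

The limit $\Pi$ solves (28), and is therefore continuous. By the same argument it is the only locally bounded solution with $\Pi(k)=1+\lim\eta_\alpha(kw)+O(k^\gamma)$ at the origin. The kernel of (28) is positive and $\Pi(0^+)=1$, so $\Pi$ cannot have a first zero. Thus $\Pi>0$.

#### 2. Coulomb repulsion

Here we prove the lower bound

$$P(q)\ge\tfrac12e^{-C|q|/R}\qquad(|q|\le3\pi w).\tag{29}$$

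First we locate the negative values of $m$. The function $k\tilde s(k)$ increases from zero for small $k>0$, and is bounded away from zero for all larger $k$. Hence there is $k_0>0$ such that $k\tilde s(k)<k'\tilde s(k')$ whenever $0<k\le k_0$ and $k<k'$. By (10), $m<0$ requires $q_1q_2<0$ and $|q_1|,|q_2|\ge k_0w$. It therefore requires $\Sigma\ge2k_0w$.

Fix $\sigma=\min(1/4,\,k_0/(12\pi))$, and take $d$ so large that $\delta\le\sigma/2$. The number $\mathcal N=\sup_qe^{-\sigma|q|}P_-(q)$ is finite by (24). We use the pointwise inequality
$$m\prod_iP(q_i)\ge m_+\prod_iP_+(q_i)-m_-\prod_i|P(q_i)|-|m|\sum_iP_-(q_i)\prod_{j\ne i}|P(q_j)|.$$
The second term on the right is at most $C|m|e^{\sigma|q|+\Sigma/2-k_0w/2}$ in size. The $i$th summand of the third is at most
$$C\mathcal N|m|\exp\Big(\sigma|q|+\sigma\Sigma-\frac\sigma2\sum_{j\ne i}|q_j|\Big).$$
Averaging with (14) and (23) gives

$$P(q)\ge\mathbb E_q\Big[m_+\prod_iP_+(q_i)\Big]-Ce^{\sigma|q|}\left(e^{-k_0w/2}+\frac{\mathcal N}{\langle q\rangle}\right).\tag{30}$$

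Since $P_-$ vanishes for $\langle q\rangle\le1/\delta$, we get $\mathcal N\le Ce^{-k_0w/2}+C\delta\mathcal N$. As $\delta\to0$, this gives $\mathcal N\le Ce^{-k_0w/2}$. The subtracted term in (30) is thus $O(e^{-k_0w/4})$ for $|q|\le3\pi w$.

Let $q_0=1/\delta-1$. For $q\ge q_0$, the region where all $q_i\in[q/4,q/2]$ has probability at least $c$, and $m\ge c$ on it. Hence, for a constant $c_0\in(0,1)$ and $q_0\le q\le3\pi w$,
$$P(q)\ge c_0\inf\prod_iP_+(q_i)-Ce^{-k_0w/4},$$
with the infimum taken over that region.

Put $b_0=\sqrt{2/c_0}$ and $\delta'=4\log(2b_0)/q_0=O(1/R)$. On $[q_0/4,q_0]$ we have $P\ge1/2\ge b_0e^{-\delta'q}$. If the bound $P(t)\ge b_0e^{-\delta't}$ holds on $[q/4,q/2]$, then for large $d$
$$P(q)\ge2b_0e^{-\delta'q}-Ce^{-k_0w/4}\ge b_0e^{-\delta'q}.$$
Induction over dyadic intervals proves (29).

## IV. Kinks of the discrete chain

In this section $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2(\mathbb Z)$. We write $O^*(\vartheta)$ for a quantity bounded by $e^{-\pi^2w(\vartheta-o(1))}$. Powers of $w$ do not affect such bounds.

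### A. The pinning force

Let $U(x)=\Phi(x/w)$. For real $X$ define
$$u^X_j=U(j-X),\qquad\phi_j=U'(j-X),\qquad\psi_j=\frac2w\operatorname{sech}\frac{j-X}w.$$
By (27), $w\|\psi\|^2\to8$ and $\|\phi-\psi\|=o(\|\psi\|)$. Since $\sin\Phi=S\in H^1$, the sequence $u^X$ differs from a step by an element of $\ell^2$, and so has finite energy.

By (9) and (27), the residual force is $G[u^X]_j=\rho(j-X)$, where
$$\rho(x)=-d^2\int_{|k|>k_c}k\,[s(k_c)-s(k)]\,p(kw)\sin kx\,dk.$$
Lemma 3 gives $|p(kw)|\le Ce^{-(\pi/2-\delta)w|k|}$. The samples of $\rho$ and of its first two derivatives are therefore $O^*(3/4)$ in $\ell^2$. Poisson summation yields

$$\langle\phi,G[u^X]\rangle=4\pi\sum_{l\ge1}I_l\sin2\pi lX,\tag{31}$$

$$I_l=d^2\int_{|k|>k_c}k\,[s(k_c)-s(k)]\,p(kw)\,p\big((2\pi l-k)w\big)\,dk.\tag{32}$$

The same bound on $p$ gives $\sum_{l\ge2}l|I_l|=O^*(2)$. The part of $I_1$ outside $[3\pi/2,5\pi/2]$ is $O^*(3/2)$. Inside this interval $\Lambda(k)\le\Lambda(k_c)$, so $s(k)<s(k_c)$.

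For $n=1$, the bounds (24) and (29) now show that $I_1>0$ and $\log I_1=-\pi^2w+O(w/R)$.

For $n\ge2$, the factor $e^{\pi^2w}p_0(kw)p_0((2\pi-k)w)$ is at most 4. It tends to 4 for $0<k<2\pi$ and to zero for $k>2\pi$. Dominated convergence gives $4I_1=(C_n+o(1))d^2e^{-\pi^2w}$, with

$$C_n=16\int_{3\pi/2}^{2\pi}k\,[s(3\pi/2)-s(k)]\,\Pi(k)\,\Pi(2\pi-k)\,dk>0.\tag{33}$$

### B. Exact equilibria and the barrier

Let $\mathcal L=d^2\Lambda-\cos u^X$. For large $d$ and all $X$,

$$\langle v,\mathcal Lv\rangle\ge\tfrac12\|v\|^2\qquad\text{if }v\perp\psi.\tag{34}$$

Suppose that this fails for unit vectors $v$ along a sequence $d\to\infty$. Interpolate $\sqrt w\,v_j$ at the points $(j-X)/w$ by a function $g$ with wave numbers $|q|\le\pi w$. Then $\|g\|_{L^2}=1$, and $\int q^2A|\hat g|^2=\langle v,d^2\Lambda v\rangle$ is bounded.

Since $q^2A\ge c|q|^{3/2}$ for $|q|\ge1$, a subsequence converges weakly in $H^{3/4}$ and locally uniformly. Its limit $g_\infty$ is orthogonal to $\operatorname{sech}y$. Lower semicontinuity and (27) give
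$$\liminf\langle v,\mathcal Lv\rangle\ge1+\int\left(g_\infty'^2-2\operatorname{sech}^2y\;g_\infty^2\right)dy\ge1,$$
because $\operatorname{sech}y$ is the only bound state of $-\partial_y^2-2\operatorname{sech}^2y$. This contradiction proves (34).

We now solve, for $v\in\ell^2$ and $\lambda\in\mathbb R$,

$$G[u^X+v]=\lambda\,\frac{\psi}{\langle\psi,\phi\rangle},\qquad v\perp\psi.\tag{35}$$

The left side equals $\rho+\mathcal Lv+\mathcal R(v)$, where componentwise $|\mathcal R(v)|\le v^2/2$ and $|\mathcal R'(v)|\le|v|$. By (34), there is at most one solution with $\|v\|_\infty\le1/4$. The contraction principle provides one with $\|v\|\le4\|\rho\|=O^*(3/4)$.

This solution is smooth in $X$. Every source term in the $X$-derivative of (35) contains $\rho'$, $v$ or $\lambda$, so $\|\partial_Xv\|=O^*(3/4)$ as well.

Differentiating $G[u^X]=\rho$ gives $\mathcal L\phi=\rho'$. The scalar product of (35) with $\phi$ is therefore

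$$\lambda(X)=\langle\phi,\rho\rangle+\langle\rho',v\rangle+\langle\phi,\mathcal R(v)\rangle=4\pi I_1\sin2\pi X+O^*(3/2).\tag{36}$$

The same error bound holds for the derivative in $X$. By Sec. IV A, the error is $o(I_1)$.

Uniqueness and the lattice symmetries make $\lambda$ odd and 1-periodic. It thus vanishes at $X\in\frac12\mathbb Z$, and by (36) nowhere else. At these points $u=u^X+v$ is an exact equilibrium. It is odd about $X$ and satisfies (6).

Along the family (35),
$$\frac{dH}{dX}=\langle G,-\phi+\partial_Xv\rangle=-\lambda(X)\,[1+O^*(3/4)].$$
Integration over $[0,1/2]$ gives $E_{\rm PN}=4I_1(1+o(1))$. This is part (b) for the two equilibria.

For part (c), let $\mathcal H$ be the Hessian at either equilibrium, and put $t=\phi-\partial_Xv$. Differentiating (35) gives
$$\mathcal Ht=-\lambda'\,\frac{\psi}{\langle\psi,\phi\rangle}.$$
By (34), the spectrum of $\mathcal H$ below $1/4$ consists of at most one simple eigenvalue. Since $\|\mathcal Ht\|=o(\|t\|)$, this eigenvalue exists and its eigenvector is $t/\|t\|+o(1)$. Projecting on the eigenvector shows that the eigenvalue is $-(w/8)\lambda'(1+o(1))$. Equation (36) then gives (c).

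### C. Counting the kinks

The two equilibria are nondecreasing. Indeed, $\Delta_j=u_{j+1}-u_j$ solves $(d^2\Lambda+c_j)\Delta=0$, where $c_j$ is the mean of $-\cos$ between $u_j$ and $u_{j+1}$. By (27) and the smallness of $v$, we have $\Delta_j>0$ for $|j-X|\le2w$ and $c_j>0$ elsewhere. Also $\Delta_j\to0$ at infinity. At a negative minimum we would have $(\Lambda\Delta)_j\le0$ and $c_j\Delta_j<0$, which is impossible.

Conversely, take any kinks along a sequence $d\to\infty$. Let $j_0$ be the first site with $u_{j_0}\ge\pi/2$. By Helly's theorem, a subsequence of the step functions $u_{j_0+\lfloor wy\rfloor}$ converges to a nondecreasing function $g$ with $|g|\le\pi$. Definition (5) gives

$$\frac{d^2}{w^2}\sum_{r\le w}r^{-n}\to1,\qquad\frac{d^2}{w^4}\sum_{r\le w}r^{2-n}\to0,\qquad d^2\sum_{r>w}r^{-n-2}\to0.\tag{37}$$

By Taylor's formula, the rescaled operator $d^2\Lambda$, applied to a test function, therefore converges in $L^1$ to minus its second derivative. Hence $-g''=\sin g$. In particular $g$ is smooth and $g(0)=\pi/2$.

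Conservation of the pendulum energy identifies $g$ as a translate of $\Phi_0$. The convergence is uniform, since all the functions are monotone with values in $[-\pi,\pi]$. So $\|u-u^{X_0}\|_\infty\to0$ for suitable $X_0$.

At $X=X_0+zw$, the product $\langle u-u^X,\psi\rangle$ tends to
$$\int[\Phi_0(y)-\Phi_0(y-z)]\,\Phi_0'(y-z)\,dy,$$
which has the sign of $z$. The product therefore vanishes at some $X=X_0+o(w)$. Then $v=u-u^X$ lies in $\ell^2$, has $\|v\|_\infty=o(1)$, and solves (35) with $\lambda=0$. By uniqueness, $u$ is a translate of one of the two equilibria. This completes (a), (b) and (c).

### D. Finite chains

For an open chain, restrict (1) to $N$ consecutive sites. Minimise $H$ over the polytope of nondecreasing sequences that are odd about the midpoint and satisfy $|u_j|\le\pi$.

The force $-G$ is odd and never points out of this polytope. At a site with $u_j=\pi$ it is nonpositive. If $u_i=u_{i+1}$, then
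$$G_i-G_{i+1}=d^2\sum_{j\ne i,i+1}\left(|i+1-j|^{-n-2}-|i-j|^{-n-2}\right)(u_j-u_i)\ge0.$$
A small step along $-G$ thus stays in the polytope, so the minimiser has $G=0$.

For a linear ramp of width $w$ we have $\sum_j(u_{j+r}-u_j)^2\le Cr\min(r/w,1)$. By (37) its energy is at most $Cw$, for every $N$. Each site with $|u_j|<\pi/2$ contributes at least 1 to $H$. The minimiser therefore crosses $\pi/2$ within $Cw$ sites of the midpoint.

Extend the minimiser by constants beyond the ends. If $N/w\to\infty$, it satisfies (2) on bounded sets of $y$ up to $O(d^2w^{-n-1})=o(1)$. The compactness argument of Sec. IV C applies, and oddness fixes the centre of the limit. This proves (d).

### E. Discussion

For $n>1$, the coefficient $1/(n-1)$ of Ref. [5] equals $\int_1^\infty r^{-n}dr$. The discrete chain gives the sum $\zeta(n)$ instead. For dipoles this changes the width by the factor $\sqrt{2\zeta(3)}\approx1.55$.

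For $n=1$, the Coulomb kink equation of Ref. [5] contains $\log N$ twice: in the coefficient of $\theta''$, and in the kernel of the integral term. Integrating the constant part $-\log N$ of that kernel produces a term that cancels the first. The effective cutoff is the kink itself, and (5) has $w/2$ in place of $N$.

The absence of unbounded growth with $N$ does not require large $d$. Comparison with a sharp step shows that the equilibrium of Sec. IV D has at most $1+2\pi^2\zeta(n+1)d^2$ sites with $|u_j|<\pi/2$, for all $d$ and $N$.

The profile estimate (6) alone does not fix the subleading terms in (5), but the barrier does. For $n=1$, changing the constant $3/2-\log2$ changes $w$ by an amount of order $w/\log d$. This exceeds the error in (8), where $2/\gamma$ may be taken arbitrarily close to 2. For $n=2$, the logarithmic shift in (5) changes the power in the prefactor:

$$E_{\rm PN}\sim C_2\,d^{10/3}e^{-\pi^3d/\sqrt6}\quad(n=2),\qquad E_{\rm PN}\sim C_n\,d^2e^{-\pi^2\sqrt{\zeta(n)}\,d}\quad(n\ge3).$$

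Part (c) relates the barrier to the oscillation frequency of the pinned kink. If $\omega_0$ is the frequency of a single particle in a substrate well, that frequency is asymptotic to $(\pi/2)\,\omega_0\sqrt{wE_{\rm PN}}$.

## V. Conclusions

We have classified the kinks of the stiff harmonic chain for every integer exponent $n\ge1$, and determined their width, barrier and lowest mode. The nearest-neighbour form of the barrier survives for dipolar and van der Waals interactions. It acquires an extra factor $d^{4/3}$ for $n=2$. For Coulomb repulsion its logarithm is of order $-d\sqrt{\log d}$.

The constants $C_n$ are characterised by (28) and (33), but we have not evaluated them. For the Coulomb chain we obtain the exponent with a relative error close to $(\log d)^{-2}$, and no prefactor. Anharmonic terms and the curvature of a trap lie outside the model treated here.
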